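# Stability and number of resonant states of a Josephson junction connected to a resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Josephson junction fed with a dc current through a transmission line with small loss rate γ. We derive an explicit stability criterion for its high-order resonant states, keeping all modes of the line and all harmonics of the phase. The criterion is asymptotically exact. Rising branches of the current–voltage characteristic can lose stability to sidebands once the transit time of the line exceeds 4.12 inverse plasma frequencies. In shorter lines they can lose it only at mode numbers that solve certain Pell equations. The number of coexisting stable voltage steps grows as $\gamma^{-1/3}$ at fixed bias and as $\gamma^{-1/2}$ at the optimal bias, and we find both prefactors.

## I. Introduction

A Josephson junction in the resistive state is an oscillator whose frequency is set by the voltage across it. When this frequency meets an eigenfrequency of an attached resonator, the current–voltage characteristic develops a peak. The single-mode theory of such peaks, in terms of Bessel functions, goes back to Werthamer, Shapiro and Kulik [1–3]. Its bifurcations under voltage bias were studied in [4].

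A distributed resonator has infinitely many modes. Caputo and Loukitch [5] located the resonances of point junctions in a microstrip and reduced the resonant dynamics to two amplitude equations. Goldobin and Klimenko [6] considered a junction at the end of a current-biased line. They obtained the peaks by harmonic balance and showed that the peaks overlap, which produces multistability. From numerical simulations they inferred that one branch of each peak is stable and the other unstable.

The other modes cannot be assumed passive, because the rotating phase pumps them parametrically. Mode coupling of this kind underlies the Josephson laser [7,8]. Lang, Morley and Armour [9] found its instability thresholds in the rotating-wave approximation, for voltage bias and finitely many equidistant modes. Large families of coexisting periodic solutions are also known for delay equations [10,11]. To our knowledge, neither a stability criterion for the untruncated junction–line system nor the number of its stable states has been obtained.

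In this paper we obtain both for the model of [6] in the limit of low dissipation. Section II collects the properties of the line. Section III proves that the resonant states exist, Sec. IV determines their stability, and Sec. V counts them. The treatment is entirely analytical.

## II. Junction and resonator

### A. Mathematical model

In the dimensionless variables of [6], the voltage $u$ and current $\mathcal I$ in the line $0<x<1$ and the phase $\phi$ obey

$$
\begin{gathered}
u_t+\gamma u=T^{-1}\mathcal I_x,\qquad \mathcal I_t+\gamma\mathcal I=T^{-1}u_x,\\
\mathcal I(0,t)=\phi_{tt}+2\beta\phi_t+\sin\phi,\qquad u(0,t)=F\phi_t,\qquad \mathcal I(1,t)=I_1 .
\end{gathered}\tag{1}
$$

Time is measured in inverse plasma frequencies, and $T$ is the transit time. We fix positive $F$, $T$ and $\beta/\gamma$ and let $\gamma\to0$ along sequences, passing to subsequences when needed. The signs $\lesssim$ and $\asymp$ denote one- and two-sided bounds with positive constants independent of $\gamma$ and of the mode and harmonic numbers.

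### B. Waves in the line

A wave $\propto e^{st}$ with $\mathcal I(1)=0$ has $\mathcal I(0)=-u(0)\tanh[(s+\gamma)T]$. The linear part of the circuit therefore acts on the phase through

$$
D(s)=s\{s+2\beta+F\tanh[(s+\gamma)T]\}.
$$

Let $s=\xi+iy$ with $-\min(\beta,\gamma)/4\le\xi\le2$. Put $\rho=\xi+\gamma$ and $W=1+|\tanh[(s+\gamma)T]|^2$. Then

$$
\frac{\operatorname{Im}D}{y}=2\xi+2\beta+\frac{FW}{2\cosh2\rho T}\Big(\sinh2\rho T+\xi\,\frac{\sin2yT}{y}\Big).
$$

The bracket is nonnegative and $O(\rho)$. It is $\asymp\rho$ for $|y|T\ge\pi/4$, while $W\le2$ for smaller $|y|$. Hence

$$
\operatorname{Im}D/y\asymp\rho W. \tag{2}
$$

Now use $F\tanh[(s+\gamma)T]=D/s-s-2\beta$. For large $|y|$, the inequality $|D|\le y^2/2$ implies $W\asymp y^2$. Thus

$$
|D|\gtrsim\min(y^2,\rho|y|^3)\quad\text{for large }|y|, \tag{3}
$$

and, for all $y$,

$$
|\operatorname{Im}D|\lesssim\rho\Big[(1+|y|)^3+\frac{|D|^2}{1+|y|}\Big]. \tag{4}
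$$

The lossless eigenfrequencies solve $\omega_nT=\pi(n+\frac12)+\arctan(F/\omega_n)$, so that

$$
\omega_n=\Omega_n+\frac FT\Big(\frac1{\Omega_n}-\frac{\chi}{\Omega_n^3}\Big)+O(n^{-5}),\qquad
\Omega_n=\frac{\pi(2n+1)}{2T},\quad \chi=\frac FT+\frac{F^2}3. \tag{5}
$$

The damping of a mode relative to the Josephson drive is measured by

$$
\Lambda=\frac{\gamma T\omega_n^3}{2F}.
$$

Let $n\to\infty$ with $\gamma\omega_n\to0$. At $s=\pm i\omega_n-\gamma$ one has $D/s=2\beta-\gamma$. Within $O(\gamma)$ of this point, $(D/s)'=(T/F)\omega_n^2(1+o(1))$. Therefore, locally uniformly in $z$,

$$
D(\pm i\omega_n+\gamma z)=\pm2i\Lambda(1+z)+o(\Lambda). \tag{6}
$$

Conversely, for $|y|\to\infty$ and $\gamma y\to0$,

$$
D(s)=O(\gamma|y|^3)\ \Longrightarrow\ s=\pm i\omega_n+O(\gamma)\ \text{ for some }n. \tag{7}
$$

Indeed, for $y>0$ the definition of $D$ gives

$$
(s+\gamma)T=i\pi(n+\tfrac12)-\operatorname{artanh}\frac{F}{s+2\beta-D/s}.
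$$

Subtracting the equation for $\omega_n$ yields $s+\gamma-i\omega_n=O(\gamma+|s-i\omega_n|/y^2)$, which is (7).

### C. Rotations of the phase

A *rotation* is a solution with $\phi=\theta+\tau+\psi(\tau)$ and $\tau=\omega t$, $\omega>0$. Here $\psi$ has zero mean, and $\psi$ and the fields are $2\pi$-periodic in $\tau$. In Fourier components, Eqs. (1) read

$$
I=G\omega+j,\qquad D(ik\omega)\psi_k=-(\sin\phi)_k\quad(k\ne0), \tag{8}
$$

where

$$
I=I_1/\cosh\gamma T,\qquad G=2\beta+F\tanh\gamma T,\qquad j=\langle\sin\phi\rangle .
$$

The mean input voltage is $I_1\tanh\gamma T+F\omega/\cosh\gamma T$. We say that the rotation lies in *band* $n$ if $\pi n\le\omega T<\pi(n+1)$.

The identity $\langle\phi_\tau\sin\phi\rangle=0$ gives $j=\sum_k k\operatorname{Im}D(ik\omega)|\psi_k|^2\ge0$. Also $|j|\le\langle\psi^2\rangle^{1/2}$. By (3), every rotation with large $\omega$ therefore satisfies

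$$
0\le j\lesssim\omega^{-2}+\Lambda^{-1}. \tag{9}
$$

## III. The case of high frequency and low dissipation

We work in the range

$$
\gamma^{-1/3}\lesssim\omega\ll\gamma^{-1},\qquad\text{that is,}\qquad 1\lesssim\Lambda\ll\omega^2. \tag{10}
$$

Here (3) gives $|D(ik\omega)|\gtrsim\Lambda k^2$, so $\psi=O(1/\Lambda)$.

### A. Location of the peaks

We first show that $\Lambda j\gtrsim1$ forces $D(i\omega)=O(\Lambda)$. Suppose instead that $|D(i\omega)|/\Lambda\to\infty$.

If $\Lambda\to\infty$, then $j=\langle\psi\cos(\theta+\tau)\rangle+O(\Lambda^{-2})=o(1/\Lambda)$, a contradiction.

If $\Lambda$ is bounded, $\psi$ converges uniformly along a subsequence. Its limit contains only harmonics $k\ge2$ with bounded $D(ik\omega)$. By (5) and (7), each of them satisfies
$$k\omega T=\pi p/2+F/(k\omega)+O(\omega^{-3})$$
with integer $p$. Two different such harmonics would give

$$
\frac\pi2(k'p-kp')+\frac F\omega\Big(\frac{k'}k-\frac k{k'}\Big)=O(\omega^{-3}),
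$$

which is impossible. The limit of $\psi$ thus has period $2\pi/k$ with $k\ge2$. Then $j\to0$, again a contradiction.

By (7), it remains to consider $\omega=\omega_n+\gamma\sigma$ with bounded $\sigma$.

### B. Shape of the peaks

For these frequencies $\omega T=\pi(n+\frac12)+(F+o(1))/\omega$. Let $\kappa$ be a small constant and $2\le k\le\kappa\omega$. The quantity $F|\tanh[(ik\omega+\gamma)T]|$ is bounded for even $k$ and is at most $2\omega/k$ for odd $k$. In both cases $|D(ik\omega)|\gtrsim k^2\omega^2$. Using (3) for $k>\kappa\omega$, we obtain

$$
\sum_{k\ge2}|D(ik\omega)|^{-1}=O(\omega^{-2}).
$$

Choose the time origin so that the first harmonic of $\psi$ is $-a\sin\tau$ with $a\ge0$. Equations (8) with $|k|\ge2$ are then a contraction in the uniform norm. They determine the higher harmonics uniquely and continuously in $(a,\theta,\sigma)$, and

$$
\phi=\theta+\tau-a\sin\tau+O(\omega^{-2}).
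$$

By the Jacobi–Anger expansion, the remaining equations are

$$
I-G\omega=J_1(a)\sin\theta+O(\omega^{-2}),\qquad
aD(i\omega)=e^{i\theta}J_0(a)-e^{-i\theta}J_2(a)+O(\omega^{-2}).
$$

Both $\omega^{-2}$ and $G\gamma$ are $o(1/\Lambda)$. With (6), and for bounded $\Lambda a$, the equations become

$$
\begin{gathered}
\Lambda(I-G\omega_n)=(\Lambda a)^2+o(1),\\
\Lambda a=\frac{J_1(a)}a\sin\theta+o(1),\qquad
\sigma\Lambda a=-J_1'(a)\cos\theta+o(1).
\end{gathered}\tag{11}
$$

Let $1/\Lambda$ and $\Lambda(I-G\omega_n)$ converge. The limiting system is triangular in the unknowns $(\Lambda a,\theta,\sigma)$. Its roots with $\Lambda a>0$ and $\cos\theta\neq0$ are nondegenerate. The errors are continuous and locally uniformly small, so these roots persist by the Brouwer degree. We have shown the following.

**Result 1.** *In the range (10), every sequence of rotations with $\Lambda j\gtrsim1$ obeys (11). To leading order,*

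$$
\begin{gathered}
j=I-G\omega_n=\Lambda a^2,\qquad K\equiv J_1(a)\cos\theta=\pm\sqrt{J_1^2(a)-j^2},\\
\sigma=-\zeta K/j,\qquad \zeta\equiv aJ_1'(a)/J_1(a).
\end{gathered}\tag{12}
$$

*Conversely, define $j$ and $a$ by the first relation. If $\Lambda j\gtrsim1$ and $\limsup j/|J_1(a)|<1$, then for small $\gamma$ a rotation exists for each sign of $K$.*

Equations (12) have the classical single-mode form [1–4], here justified for the full line. The corresponding equations of [6] omit $J_2$ and agree with (12) for small $a$.

We call a sequence of these rotations *regular* if $1/\Lambda$, $\Lambda a$, $\theta$ and $\sigma$ converge, with $\lim\Lambda a>0$ and $\lim\cos\theta\ne0$. Along such a sequence $a\asymp j\asymp|K|\asymp1/\Lambda$.

## IV. Stability of resonant states

We take a regular sequence, identify three mechanisms of instability, and then prove that there are no others.

### A. Floquet problem

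Measure perturbations by $\int(\delta u^2+\delta\mathcal I^2)dx+(F/T)\delta\phi_t^2+\delta\phi^2$. In this norm the linearized generator is the sum of a skew-adjoint operator, the constant $-\gamma$, and a bounded periodic operator with fixed finite-dimensional range. By Duhamel's formula, the monodromy operator is a compact perturbation of $e^{-2\pi\gamma/\omega}$ times a unitary operator. Its spectrum on and outside the unit circle thus consists of finitely many eigenvalues.

The period map is smooth, and the time shifts of the rotation form a curve of its fixed points. We use the principle of linearized stability (see, e.g., [12]):

- If the multiplier 1 is simple and the rest of the spectrum lies inside the unit circle, the orbit attracts nearby solutions exponentially. We call it *stable*.
- If a multiplier lies outside the unit circle, the orbit is unstable.

A Floquet solution $\delta\phi=e^{\lambda t}\sum\eta_ke^{ik\tau}$ satisfies

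$$
D_k\eta_k+\sum_lc_{k-l}\eta_l=0,\qquad D_k=D(\lambda+ik\omega), \tag{13}
$$

where

$$
c_k=(\cos\phi)_k=\tfrac12\big[e^{i\theta}J_{1-k}(a)+e^{-i\theta}J_{1+k}(a)\big]+O(\omega^{-2}).
$$

In particular, $c_0=K+O(\omega^{-2})$. Perturbations with $\delta\phi\equiv0$ decay as $e^{-\gamma t}$ and can be ignored.

Write $\lambda=\xi+iy$ and $y_k=y+k\omega$. By periodicity and conjugation we may take $0\le y\le\omega/2$. For $\xi>0$ one has $|D_k|\ge\xi^2$, while $|\cos\phi|\le1$, so every exponent has $\xi\le1$. By (3),

$$
|D_k|\gtrsim\min(k^2\omega^2,\rho|k|^3\omega^3)\gtrsim\Lambda k^2\qquad(k\ne0). \tag{14}
$$

Since $\cos\phi$ is real, (13) implies the identity

$$
\sum_k\operatorname{Im}D_k\,|\eta_k|^2=0, \tag{15}
$$

which is of the Manley–Rowe type [13].

If all but finitely many $D_k$ tend to infinity uniformly, those components can be eliminated by a Neumann series. This leaves a finite determinant, analytic in $\lambda$. Its zeros are the exponents, and a simple zero gives an algebraically simple multiplier. We pass between such a determinant and its limit by Hurwitz's theorem.

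### B. Slow perturbations

Suppose that $M=\min_{k\ne0}|D_k|\to\infty$. Eliminating all $k\neq0$ gives

$$
\Phi(\lambda)\equiv D(\lambda)+c_0-\sum_{k\ne0}\frac{|c_k|^2}{D_k}+O(M^{-2})=0. \tag{16}
$$

Let $K<0$, and take real $\lambda\in[\kappa|K|^{1/2},1]$. Then $\rho/\gamma\to\infty$, so $M/\Lambda\to\infty$ and $\Phi=D(\lambda)+K(1+o(1))$. The function $\Phi$ is real. It is negative at the left end for small $\kappa$ and positive at $\lambda=1$. Hence rotations with $K<0$ are unstable. From now on $K>0$.

Now let $\Lambda\to\infty$. Then $|c_{\pm1}|\to1/2$ and $\sum_{|k|\ge2}|c_k|^2\to0$, so

$$
\Phi=D(\lambda)+K-\tfrac14\big(D_1^{-1}+D_{-1}^{-1}\big)+o(K).
$$

Equations (11) give $4\Lambda K\to-\sigma/(1+\sigma^2)$. For $\lambda=\gamma z$ with bounded $z$, we have $D(\lambda)=O(\gamma^2)=o(K)$, and (6) yields

$$
\frac{\Phi}{K}\to\frac{z(z+2)}{(1+z)^2+\sigma^2}.
$$

The only exponent with $\lambda=O(\gamma)$ and $\xi\ge0$ is therefore the trivial one, and it is simple.

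If instead $\lambda\to0$ with $|\lambda|/\gamma\to\infty$, then $|D_{\pm1}|/\Lambda\to\infty$ by (7). An exponent must then satisfy $(1+FT)\lambda^2=-K(1+o(1))$, whence

$$
y\asymp|\lambda|\asymp\Lambda^{-1/2}. \tag{17}
$$

We show in Sec. IV D that such exponents are damped.

### C. Parametric excitation of two modes

Let $\Lambda$ be bounded. Suppose that $D_k$ and $D_l$ are bounded, with $y_k\asymp\omega$ and $-y_l\asymp\omega$. By (7), $\lambda+ik\omega$ and $\lambda+il\omega$ lie within $O(\gamma)$ of some $i\omega_{n_1}$ and $-i\omega_{n_2}$. With $m=k-l$, it follows that

$$
\Delta\equiv\omega_{n_1}+\omega_{n_2}-m\omega_n=O(\omega^{-3}).
$$

Put $q=2n+1$, $p=2n_1+1$ and $p'=2n_2+1$. The leading term of (5) forces $p+p'=mq$, so $m$ is even. Define the integer

$$
E=q^2-pp'=p^2-mpq+q^2. \tag{18}
$$

The next terms of (5) give

$$
\Delta=\frac FT\left[\frac{m(\pi/2T)^2E}{\Omega_n\Omega_{n_1}\Omega_{n_2}}-\chi\Big(\frac1{\Omega_{n_1}^3}+\frac1{\Omega_{n_2}^3}-\frac m{\Omega_n^3}\Big)\right]+O(\omega^{-5}).
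$$

Thus $E$ is bounded, and we may take it constant. Consequently

$$
y_k/\omega\to X,\qquad y_l/\omega\to-1/X,\qquad X+1/X=m.
$$

Each member of the pair determines the other. Hence no third index $k'$ with $|y_{k'}|\asymp\omega$ can have bounded $D_{k'}$.

Write $\lambda+ik\omega=i\omega_{n_1}+\gamma z-i(\Delta-m\gamma\sigma)/2$, so that $\xi=\gamma\operatorname{Re}z$. Using (6) and $X^3+X^{-3}=m^3-3m$, we find

$$
\begin{gathered}
D_k\to X^3[R+2i\Lambda(1+z)],\qquad D_l\to X^{-3}[R-2i\Lambda(1+z)],\\
R=\frac m2\Big[\Big(\frac{\pi}{2T}\Big)^2E-\chi(m^2-4)-2\Lambda\sigma\Big].
\end{gathered}\tag{19}
$$

Conversely, any sequence of odd solutions of (18), with fixed even $m$ and fixed $E$, produces such a pair. In the rest of this subsection the parameters denote their limits.

**Sidebands, $m=2$.** Here $X=1$ and $k=-l=1$. The modes are $n\pm r$ with a fixed integer $r\ge0$, and $\lambda\to i\pi r/T$. Put

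$$
\mu=\mu_r=(\pi r/T)^2.
$$

Then $R=\mu+2\zeta K/a^2$. Since $D_0\to-\mu$, the component $k=0$ must be kept as well. Introduce

$$
h=a^2\mu/2,\qquad g=(2\zeta+a^2-1)K,\qquad b=a^2/2-1.
$$

We project (13) onto $1$, $a\sin\tau$ and $a\cos\tau$. The required averages follow by differentiating $\langle e^{i\phi}\rangle=e^{i\theta}J_1(a)$ and $\langle e^{i\phi}\cos\tau\rangle=e^{i\theta}J_1(a)/a$ in $a$ and using Bessel's equation. The limiting matrix is

$$
\begin{pmatrix}
K-\mu&-\zeta j&K\\
-\zeta j&h+g&-(\zeta+z)j\\
K&(2-\zeta+z)j&h+K
\end{pmatrix}.
$$

Its determinant is $(K-\mu)j^2z(z+2)-\mu Q(\mu)$, where

$$
Q(\mu)=(h+g)(h-bK)+j^2(2\zeta+b\zeta^2). \tag{20}
$$

For $r=0$ the roots are $z=-2$ and the simple root $z=0$, which is the trivial exponent. For $r\ge1$ and $\mu\ne K$,

$$
z=-1\pm\sqrt{1-\frac{\mu Q(\mu)}{j^2(\mu-K)}} .
$$

Both roots have negative real part if

$$
(\mu_r-K)\,Q(\mu_r)>0. \tag{21}
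$$

If the inequality is strictly reversed, one root is positive and the rotation is unstable.

**Distant modes, $m\ge4$.** Now $X$ is irrational, so $y\asymp\omega$ and only the components $k$ and $l$ remain. The limiting equation is $(D_k+K)(D_l+K)=|c_m|^2$. By (19),

$$
\operatorname{Re}z=-1\pm\frac{\operatorname{Re}\sqrt{|c_m|^2-A^2}}{2\Lambda},
$$

where

$$
A=\frac m2\Big[\Big(\frac\pi{2T}\Big)^2E-\chi(m^2-4)+\Big(\frac{2\zeta}{a^2}+m^2-3\Big)K\Big].
$$

The pair is damped unless

$$
|c_m|^2\ge4\Lambda^2+A^2, \tag{22}
$$

and it grows if (22) is strict. We call $n$ *exceptional* if (18) has an odd solution $p$ for some even $m\geq4$ and some $E$ that satisfy (22).

Since $c_m\to0$ as $m\to\infty$, only finitely many pairs $(m,E)$ satisfy (22). This holds uniformly for $a$ and $\Lambda$ in compact subsets of $(0,\infty)$. For each pair, (18) is the Pell equation
$$(2p-mq)^2-(m^2-4)q^2=4E.$$
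Its solutions form finitely many geometrically growing sequences [14]. There are thus only $O(\log n)$ exceptional numbers below $n$.

### D. Absence of other instabilities

Let $K>0$. If $\Lambda$ is bounded, assume also that (21) holds for all $r\ge1$ and that the numbers $n$ are not exceptional. Suppose that exponents $\lambda\ne0$ with $\xi\ge0$ exist along a subsequence.

Normalize $\|\eta\|_{\ell^2}=1$ and put $f_k=D_k\eta_k$, so that $\|f\|_{\ell^2}\le1$. By (14) we may assume that $\eta$ converges in $\ell^2$. By (13), $f$ then converges too. We may also assume that $y/\omega$ converges. Call $k$ *active* if $\lim\eta_k\ne0$. Active indices exist, and their $D_k$ are bounded.

*Case 1: some active index has $|y_k|\asymp\omega$.* Divide (15) by $\rho\omega^3$. By (4), the $k$th term is at most a constant times

$$
\Big(\frac{1+|y_k|}{\omega}\Big)^3|\eta_k|^2+\frac{|f_k|^2}{\omega^3}.
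$$

By (14), the tails of the sum are uniformly small. Only active indices with $|y_k|\asymp\omega$ survive in the limit. By (2), each of them contributes a nonzero amount with the sign of $y_k$, so two of them have opposite signs.

One of these two indices is nonzero, so $\Lambda$ is bounded by (14). This is the situation of Sec. IV C, where our assumptions leave only $\lambda=0$. That is a contradiction.

*Case 2: only $k=0$ is active, and $y=o(\omega)$.* Then $D(\lambda)+K\to0$. We claim that there is a positive $d\lesssim1$ with $\omega d\to\infty$ such that

$$
|\cosh[(\lambda+\gamma)T]|\gtrsim d,\qquad |\sinh[(\lambda+\gamma)T]|\gtrsim d,\qquad
\operatorname{Im}D_0\gtrsim\rho\Big(d+\frac1{\Lambda^2d^3}\Big). \tag{23}
$$

If $\lambda\to0$, then $K\to0$, so $\Lambda\to\infty$ and (17) holds. The choice $d=y$ satisfies (23) by (2), and $\omega d\to\infty$ by (10).

If $\lambda$ stays away from zero, then $y\gtrsim1$, because $D+K$ has a positive limit at positive real $\lambda$. Take $d=1/y$.

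- Boundedness of $D_0$ gives $|\tanh[(\lambda+\gamma)T]|\lesssim y$, and hence the first bound.
- If the hyperbolic sine tended to zero, we would have $\lambda\to i\pi r/T$ and $K\to\mu_r$ with $r\ge1$. This is excluded by (21), or by $K\to0$.
- Equation (2) gives $\operatorname{Im}D_0\gtrsim\rho y^3$, and hence the last bound.

This proves (23).

We now estimate the other terms of (15), which have modulus $|\operatorname{Im}D_k^{-1}|\,|f_k|^2$. Recall that $\omega T=\pi q/2+O(1/\omega)$. For $0<|k|\le\kappa\omega d$, the first two bounds in (23) give $W\lesssim d^{-2}=o(\omega^2)$ at $s=\lambda+ik\omega$. Therefore $|D_k|\asymp y_k^2$, and (2) gives

$$
|\operatorname{Im}D_k^{-1}|\lesssim\frac{\rho}{\omega^3d^2}=o(\rho d).
$$

For $|k|>\kappa\omega d$ we have $|y_k|\gtrsim\omega^2d$. Then (3) and (4) give

$$
|\operatorname{Im}D_k^{-1}|\lesssim\frac{\rho}{|y_k|}+\frac1{\rho|y_k|^3}
\lesssim\rho\Big(\frac1{\omega^2d}+\frac1{\Lambda^2d^3}\Big)\lesssim\operatorname{Im}D_0 .
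$$

Moreover, $\sum_{|k|>\kappa\omega d}|f_k|^2\to0$, because $f$ converges in $\ell^2$. All terms with $k\ne0$ thus add up to $o(\operatorname{Im}D_0)$, while $|\eta_0|\to1$. This contradicts (15).

The trivial exponent is simple by Secs. IV B and IV C. We have therefore proved the following criterion.

**Result 2.** *Along a regular sequence, for all sufficiently small $\gamma$:*

1. *Rotations with $K<0$ are unstable.*
2. *If $\Lambda\to\infty$, rotations with $K>0$ are stable.*
3. *If $\Lambda$ has a finite limit, rotations with $K>0$ are stable when (21) holds for all $r\ge1$ and $n$ is not exceptional. They are unstable when (21) is strictly reversed for some $r\ge1$, or when $n$ is exceptional with strict inequality in (22).*

### E. Critical length and interpretation

Let $J_*=J_1(a_*)=0.5818\ldots$ be the maximum of $|J_1|$, attained at $a_*=1.841\ldots$. We show that $Q(\mu)>0$ whenever $K>0$ and $\mu>J_*$. Note that $j,K\le J_*$ and

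$$
h-bK=K+(b+1)(\mu-K)=\mu+b(\mu-K).
$$

The product formula for $J_1$ gives $\zeta=1-\sum_i2a^2/(a_i^2-a^2)$, where $a_i$ are the positive zeros of $J_1$. Hence $2\zeta+a^2-1$ is concave in $a^2$ for $a\le3$. It is positive at $a=0$ and at $a=3$, where $\zeta=-3.30\ldots$ [15]. So $g>0$ for $a\le3$. There are three cases.

- For $a\le a_*$, we have $0\le\zeta\le1$ and $b>-1$. The first term of (20) is positive and the second is nonnegative.
- For $a_*<a\le3$, we have $b>0.69$ and $2\zeta+b\zeta^2\ge-1/b$. Thus $Q\ge\mu^2(b+1-1/b)>0$.
- For $a>3$, one has $|J_1|<0.35$ and $|J_1'|<0.42$ [15]. Thus $h+g\ge0.29a^2-0.84a\ge0.09$, and $Q\ge0.09\cdot0.58-0.35^2/3.5>0$.

Consequently (21) holds for all $r\geq1$ and all states with $K>0$ if

$$
T<T_c=\pi/\sqrt{J_*}\approx4.12. \tag{24}
$$

This threshold is sharp. For $T>T_c$, take $a=a_*$ and $K$ slightly above $\mu_1$. Then $\zeta=0$ and $Q(\mu_1)>0$, so (21) is reversed. The same holds for $a$ slightly below $a_*$.

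On the branch $K>0$, $a<a_*$ of (12), both $j$ and $\sigma$ increase with $a$ at fixed $\Lambda$. These unstable states therefore lie on the rising part of the limiting characteristic. For $a\le\sqrt2$ one has $Q>0$ for all $\mu>0$, and (21) reduces to $K<\pi^2/T^2$. In physical terms, the plasma frequency $\sqrt K$ of the driven junction must stay below the mode spacing. The instability is analogous to the modulational instability of Kerr resonators [16].

The Pell instability also occurs, for every $T$ and a suitable $F$. Take $m=4$ and $E=6$. Then (18) has odd solutions for $q=5,19,71,\ldots$, where $q_{i+1}=4q_i-q_{i-1}$. Take $a=1$ and small $\theta>0$, so that $\Lambda=J_1(1)\sin\theta$ is small while $|c_4|$ stays away from zero. Since $\chi$ increases from $0$ to $\infty$ with $F$, one value of $F$ gives $A=0$. Then (22) is strict.

The rule inferred in [6], that each peak has one stable and one unstable branch, thus holds for regular sequences when $T<T_c$, apart from the exceptional mode numbers. It fails for $T>T_c$.

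## V. Number of coexisting states

Let $N(I)$ be the number of bands that contain a stable rotation at bias $I$. This is the number of coexisting stable voltage steps. Results 1 and 2 hold along all sequences, so they hold uniformly on compact parameter sets that avoid the marginal cases.

### A. Fixed input current

Fix $0<I<J_*$ and a large constant $L$.

There are $O(\gamma^{-1/3}/L)$ bands with $\omega<\gamma^{-1/3}/L$. For $\omega>L\gamma^{-1/3}$, Eq. (9) gives $j<I/2$, hence $\omega\gtrsim1/\gamma$ and then $j=O(\gamma^2)$. Such rotations occupy $O(1)$ bands near $\omega=I/G$.

In the remaining bands $j\to I$, and Result 1 applies with

$$
n\simeq\frac1\pi\Big(\frac{2FT^2I}{\gamma}\Big)^{1/3}a^{-2/3}. \tag{25}
$$

Let $S$ be the set of $a$ for which $|J_1(a)|>I$ and (21) holds for all $r\geq1$, with $j=I$ and $K=(J_1^2-I^2)^{1/2}$.

Only finitely many values of $a$ are marginal. Indeed, the set $|J_1|\ge I$ is compact, and (21) holds on it for all large $r$. The equations $K=0$ and $K=\mu_r$ have finitely many roots. Finally, $Q(\mu_r)=P_0+KP_1$, where $P_0$ and $P_1=h(2\zeta+a^2/2)$ are real meromorphic functions of $a$. Zeros of $Q$ are zeros of $P_0^2+(I^2-J_1^2)P_1^2$. This function is positive for small $a>0$, so it has finitely many zeros in a compact set.

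Remove small neighborhoods of the marginal values, and the $O(\log\gamma^{-1})$ exceptional bands. By Results 1 and 2, each remaining band contains a stable rotation exactly when $a\in S$. We count these bands using (25), then shrink the neighborhoods and let $L\to\infty$.

**Result 3.** *For fixed $0<I<J_*$ and $\gamma\to0$,*

$$
N(I)=\frac{2+o(1)}{3\pi}\Big(\frac{2FT^2I}{\gamma}\Big)^{1/3}\int_Sa^{-5/3}\,da. \tag{26}
$$

*For $T<T_c$, the set $S$ is $\{a>0:|J_1(a)|>I\}$.*

The integral is positive for every $T$. Just above the first root of $J_1(a)=I$, one has $a<a_*$ and small $K$, so (21) holds there.

### B. Optimal input current

Now let $I>0$ depend on $\gamma$ arbitrarily.

There are $O(\gamma^{-1/2}/L)$ bands with $\omega<\gamma^{-1/2}/L$. For $\omega>L\gamma^{-1/2}$, Eq. (9) gives $|\omega-I/G|\lesssim1+L^{-3}\gamma^{-1/2}$, which bounds the number of occupied bands there.

In between, $\Lambda\to\infty$ and $\Lambda G\to0$. Hence $\Lambda j=\Lambda(I-G\omega_n)+o(1)$ throughout band $n$. Since $a\to0$, the condition $0<j<|J_1(a)|$ becomes $0<\Lambda j<1/4$.

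By Results 1 and 2, a band contains a stable rotation if $\Lambda(I-G\omega_n)$ has its limit in $(0,1/4)$. By (9) and (11), it contains no rotation if the limit is outside $[0,1/4]$. Letting $L\to\infty$, we obtain, uniformly in $I$,

$$
N(I)=\frac T\pi\operatorname{meas}\Big\{\omega>0:\ 0<\omega^3(I-G\omega)<\frac F{2\gamma T}\Big\}+o(\gamma^{-1/2}). \tag{27}
$$

The maximum of $\omega^3(I-G\omega)$ is $27I^4/(256G^3)$. Let $I_c$ be the current at which it equals $F/(2\gamma T)$.

For $I\le I_c$, the measure in (27) is $I/G$. For $I>I_c$, a gap $(\omega_-,\omega_+)$ opens, and the measure is $\omega_-+F/(2\gamma TG\omega_+^3)$. This decreases with $I$, because $\omega_-$ decreases and $\omega_+$ increases. The measure is therefore largest at $I_c$.

**Result 4.** *For every $T$, as $\gamma\to0$,*

$$
\max_IN(I)=(1+o(1))\,\frac{4T}{\pi}\left[\frac{F}{54\,\gamma T\,(2\beta+\gamma FT)}\right]^{1/4}. \tag{28}
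$$

*This value is attained asymptotically at $I_c=4\,[FG^3/(54\gamma T)]^{1/4}$.*

## VI. Conclusion

For a junction connected to a low-loss line, the stability of the high-order resonant states is decided by the sign of $K\simeq\langle\cos\phi\rangle$ and by the explicit conditions (21) and (22). Sidebands destabilize rising branches in lines with $T>T_c\approx4.12$. In shorter lines, the states with $K>0$ are stable except on a logarithmically sparse set of mode numbers.

The number of coexisting stable steps is given by (26) at fixed bias and by (28) at the optimal bias. Just above the optimal bias, the ladder of stable voltages splits in two, with the gap opening at three quarters of its height.

These results are asymptotic, and we have not estimated how small $\gamma$ must be. The criterion does not cover marginal cases or frequencies outside (10), but neither affects the leading order of the counts. The counts refer to states that repeat after one turn of the phase. Subharmonic, quasiperiodic and chaotic attractors may exist in addition.
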